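\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Content Based Status Updates over Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $N$ streams of status updates that differ in size and in priority and that share one discrete memoryless channel without feedback. We ask for the smallest weighted average age that any causal code can achieve. The code may choose when to sample, and it may mix updates of different streams and of different times. For a noiseless server whose speed is the capacity $C$, the square-root rule bounds the age from below by a quantity $\Delta_0$ of order $Nk$, where $k$ is the size of an update. For every channel with positive dispersion $V$, we show that the optimal age exceeds $\Delta_0$ by an amount of exact order $k+(Nk)^{2/3}$. This holds for every $N$ and every $k$ above a constant, provided that sizes and priorities vary by bounded factors. For $N=o(\sqrt k)$ identical streams we also determine the constant: the optimal age is
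$\frac{(N+2)k}{2C}+(1+o(1))\frac N2\sqrt{\frac{Vk}{C^3}\ln\frac{k}{N^2}}$.
Both limits are attained by a tree code in which the streams share their redundancy. We finally show that sending each update in its own packet of $O(k)$ slots loses a factor that does not vanish as $N$ grows.
\end{abstract}

\section{Introduction}

A monitor that tracks a remote process cares less about how long each packet travelled than about how old its latest packet is. If $u(t)$ is the generation time of the newest update that it holds at time $t$, its age of information is $t-u(t)$. The usual figure of merit is the time average of this quantity \cite{KYG}.

Yates and Kaul, in \cite{YK}, computed the ages of several sources that share a queue. Najm et al., in \cite{NNT}, let the treatment of an update depend on its content: two streams with different priorities and service requirements compete for one server. They found that a policy which is optimal for a lone stream can lose its optimality when the server is shared. Kadota et al., in \cite{KSUSM,KM}, express priorities by weights. They bound the weighted age from below by a square-root rule, which goes back to \cite{AW}, and give scheduling policies within a constant factor of the optimum. In all these works the server stands for a noisy channel together with a code that treats each packet separately. They leave open how the streams should share the channel itself.

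Coding has mostly been studied for one stream. Yates et al., in \cite{YNSZ}, showed that on the erasure channel a block code with tuned redundancy has age at most $\frac{3k}{2C}+O(\sqrt{k\ln k})$ for updates of size $k$. Najm et al., in \cite{NTN}, asked for the least age that any code achieves on an erasure channel without feedback. They solved the case where an update is one channel symbol, and for longer updates they gave bounds within the class of linear block codes. Sahai \cite{Sahai} and Lee et al.\ \cite{LTK1,LTK2} bound the error probability of streaming codes whose messages have prescribed arrival times and deadlines. These bounds do not settle the age problem, in which a code may choose its samples, drop some of them, and decode the rest at random times and out of order.

In this paper we minimize the weighted age of $N$ streams over all causal codes, on an arbitrary discrete memoryless channel of positive dispersion. The paper has three parts:
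\begin{itemize}
\item In the first part, we describe a tree code shared by all streams. Redundancy sent with one stream repairs the updates of the others.
\item In the second part, we show that the optimal age exceeds the square-root bound $\Delta_0$ by an amount of exact order $k+\Delta_0^{2/3}$ (Theorem~\ref{thm:many}). The main step is a rate--delay converse: a code whose updates are decoded after $d$ slots on average, in any order, must stay below capacity by order $1/\sqrt d$.
\item In the third part, we find the second-order term exactly for $N=o(\sqrt k)$ identical streams (Theorem~\ref{thm:few}). The optimal redundancy per update falls as the number of streams grows.
\end{itemize}

Several of our tools come from elsewhere. Random tree codes are classical \cite{Forney,LTK1}. Comparing two samples of a posterior is a standard device of statistical physics \cite{Nishimori}. The channel tilt in Lemma~\ref{lem:reserve} is that of sphere packing near capacity \cite{AltugWagner}. That lemma also uses a Fano inequality with a square-root remainder, of the kind found in \cite{PV,LHV}, and the derivative formula behind the generalized area theorem \cite{MMRU}. We prove the versions that we need.

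Section~\ref{sec:model} sets up the model, and Section~\ref{sec:tree} presents the code. Sections~\ref{sec:many} and~\ref{sec:few} prove the two theorems. Section~\ref{sec:disc} compares them with packet-by-packet transmission and lists what remains open. The longer technical proofs are in the Appendix.

\section{System Model}\label{sec:model}

Time is slotted, $t=1,\dots,\tau$, and logarithms are natural. In slot $t$ the sender puts $X_t\in\cX$ into a memoryless channel $W$, and the monitor receives $Y_t\in\cY$. Both alphabets are finite and there is no feedback. Without loss of generality, the rows of $W$ are distinct and every output is reachable.

Let $C$ be the capacity, $Q$ the capacity-achieving output law, and
\[\iota(x,y)=\ln\frac{W(y|x)}{Q(y)}.\]
Write $D_x$ and $v_x$ for the mean and variance of $\iota(x,Y)$ when $Y\sim W(\cdot|x)$, and put $v(P)=\sum_xP(x)v_x$. Recall that $Q>0$, that $D_x\le C$, and that $P$ achieves capacity if and only if $PW=Q$ and $D_x=C$ on the support of $P$ \cite[Sec.~4.5]{Gallager}. The dispersion $V$ is the minimum of $v(P)$ over these $P$ \cite{PPV}, and $P^*$ denotes a minimizer. We assume $V>0$.

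There are $N$ streams $\mathcal U_1,\dots,\mathcal U_N$. At the start of every slot, stream $\mathcal U_i$ generates an update of size $k_i$, that is, a uniform variable on $e^{k_i}$ values. All updates are independent. The priority of $\mathcal U_i$ is a weight $w_i$, with $\sum_iw_i=1$. For a fixed $K\ge1$ we assume
\[k\le k_i\le Kk,\qquad \frac1{KN}\le w_i\le\frac KN .\]
This covers any fixed set of content types, with any number of streams of each type.

The input $X_t$ is an arbitrary function of the updates generated up to slot $t$ and of a finite private random variable. We denote by $Z$ the collection of all updates together with that variable. After seeing $Y^t$, the monitor may \emph{declare} values for any updates generated so far. Each update is declared at most once. Let $u_i(t)$ be the latest generation slot of an update of $\mathcal U_i$ declared by slot $t$, or $0$ if there is none. The weighted average age is
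\[\Delta=\frac1\tau\sum_{t=1}^\tau\sum_{i=1}^Nw_i\,\E\big(t-u_i(t)\big).\]
The square-root rule prescribes the periods and the age
\[p_i=\frac1C\sqrt{\frac{k_i}{w_i}}\sum_j\sqrt{w_jk_j},\qquad
\Delta_0=\frac1{2C}\Big(\sum_i\sqrt{w_ik_i}\Big)^2 .\]
Both are of order $Nk$, and
\begin{equation}\label{eq:sqrt}
\sum_i\frac{k_i}{p_i}=C,\qquad \sum_iw_ip_i=2\Delta_0,\qquad \frac{w_ip_i^2}2=\frac{k_i\Delta_0}C .
\end{equation}
A code is \emph{admissible} if the number $F$ of wrong declarations satisfies $\E F\le\tau/\Delta_0^2$. The optimal age $\Delta^*$ is the limit superior, as $\tau\to\infty$, of the infimum of $\Delta$ over admissible codes.

Throughout, $c$ is a large and $c'$ a small positive constant. They depend only on $W$ and $K$ and may change from line to line. We assume that $k$ exceeds such a constant, so $\Delta_0$ is large as well. We also assume that $\tau$ is large enough in terms of $N$ and $k$.

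\subsection{Preliminaries}
Each time $u_i$ increases, we call the declaration that sets its new value a \emph{delivery}. Let $g_{i1}<\dots<g_{im_i}$ be the generation slots of the deliveries of $\mathcal U_i$, and put $g_{i0}=0$ and $g_{i,m_i+1}=\tau$. We use the following notation:
\begin{itemize}
\item $G_{ij}=g_{ij}-g_{i,j-1}$ is the gap between consecutive delivered updates, so $\sum_{j=1}^{m_i+1}G_{ij}=\tau$.
\item $T_{ij}$ is the system time, that is, the declaration slot minus $g_{ij}$. By convention $T_{i,m_i+1}=1$.
\item $r=\tau^{-1}\sum_ik_i\E m_i$ is the delivered rate.
\end{itemize}

\begin{lemma}\label{lem:area}
Every code satisfies
\begin{equation}\label{eq:area}
\Delta-\Delta_0\ge\frac{\Delta_0}C(C-r)+\Phi-1,\qquad
\Phi=\frac1\tau\sum_iw_i\,\E\sum_{j=1}^{m_i+1}\Big[G_{ij}T_{ij}+\frac{(G_{ij}-p_i)^2}2\Big].
\end{equation}
\end{lemma}
\begin{proof}
Count the pairs $(g,t)$ with $u_i(t)<g\le t$, grouping them by the gap that contains $g$. This gives
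\begin{equation}\label{eq:count}
\sum_t\big(t-u_i(t)\big)=\sum_{j=1}^{m_i+1}\Big[G_{ij}T_{ij}+\frac{G_{ij}(G_{ij}-1)}2\Big].
\end{equation}
Substitute $G^2=(G-p_i)^2+2p_iG-p_i^2$ and use \eqref{eq:sqrt}. We get
$\Delta=\Phi+2\Delta_0-\frac{\Delta_0}C\big(r+\tau^{-1}\sum_ik_i\big)-\frac12$, and $\tau$ is large.
\end{proof}

\begin{lemma}\label{lem:budget}
Let $\mathcal S$ be a set of updates that is independent of a variable $\Omega$. Let $\Theta$ be a random set of declarations on distinct updates of $\mathcal S$. If the right ones have total size $B$ and $F_\Theta$ of them are wrong, then
\[I(Z;\Theta|\Omega)\ge(1-2/\Delta_0)\,\E B-\E F_\Theta\ln\Delta_0 .\]
In particular, every admissible code satisfies
\begin{equation}\label{eq:budget}
r\le\frac{I(Z;Y^\tau)}\tau+\frac c{\Delta_0}\le C+\frac c{\Delta_0}.
\end{equation}
\end{lemma}
\begin{proof}
Mark each declaration as right or wrong, and encode the marks using the probabilities $1-1/\Delta_0$ and $1/\Delta_0$. Their entropy given $\Theta$ is then at most $2\E B/\Delta_0+\E F_\Theta\ln\Delta_0$. Given $\Theta$ and the marks, the entropy of $\mathcal S$ is at most its total size minus $\E B$. This proves the first claim. For the second, take all declarations, and note that $\E B\ge\tau r-Kk\,\E F$ and $k\le c\Delta_0$.
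\end{proof}

\section{A Code Shared by All Streams}\label{sec:tree}
Cut time into frames $(t_{j-1},t_j]$, with $t_0=0$. The message of frame $j$ consists of some of the updates generated in its first slot, of total size at most $\kappa_j$. A \emph{path} is a possible value of the first $j$ messages. For every path, draw the inputs of frame $j$ i.i.d.\ from $P^*$, independently of all other draws.

Put $\gamma=6\ln\Delta_0$. A path with inputs $(x_s)$ \emph{passes} at a slot $t$ of frame $j$ if
\[\sum_{s=t_{i-1}+1}^t\iota(x_s,Y_s)\ge\sum_{l=i}^j(\kappa_l+\gamma)\qquad\text{for all }i\le j .\]
Whenever some path passes, the monitor picks one and declares all its updates that are still undeclared. Along the true path, the variables $\iota(X_s,Y_s)$ are i.i.d.\ and bounded, with mean $C$ and variance $V$. Define
\[\xi_j=\sum_{s=t_{j-1}+1}^{t_j}\iota(X_s,Y_s)-\kappa_j-\gamma .\]

\begin{lemma}\label{lem:tree}
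Suppose that $\E e^{-\lambda\xi_j}\le\rho<1$ for some $\lambda>0$ and all $j$.
\begin{enumerate}
\item The probability that the true path passes at the end of none of the frames $j,\dots,j+q$ is at most $\rho^{q+1}/(1-\rho)$.
\item If the age averaged over the random code is at most $a\le c\Delta_0$, then some admissible code has age at most $a+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The true path passes at the end of a frame exactly when the walk with steps $\xi_j$ is at its running maximum. On the event in 1), we therefore have $\xi_i+\dots+\xi_{j+q}<0$ for some $i\le j$. Chernoff's bound and a sum over $i$ give the claim.

Consider a path that leaves the true one in frame $i$. From that frame on its inputs are independent of the outputs, so $\exp\sum\iota$ has mean one. By Markov's inequality and a union bound, some such path passes at a given slot of frame $j$ with probability at most $e^{-(j-i+1)\gamma}$. It causes at most $N(j-i+1)$ wrong declarations. Hence $\E F\le4Ne^{-\gamma}\tau\le\tau/\Delta_0^4$. Some realization of the code has $\Delta+\Delta_0^4\,\E F/\tau\le a+1$, and it is admissible.
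\end{proof}

Suppose that a stream is sampled at slots $s_1\le s_2\le\cdots$, with $s_0=0$, and that sample $q$ is declared by slot $s_q+T_q$. The counting behind \eqref{eq:count} gives
\begin{equation}\label{eq:upper}
\sum_{t\le\tau}\big(t-u_i(t)\big)\le\sum_{q:\,s_{q-1}<\tau}\Big[(s_q-s_{q-1})T_q+\frac{(s_q-s_{q-1})^2}2\Big].
\end{equation}

\section{Many Streams: A Two-Thirds Law}\label{sec:many}

\begin{thm}\label{thm:many}
For every channel with $V>0$ and every $K$, there are $k_0,c,c'>0$ such that, for all $N\ge1$ and $k\ge k_0$,
\[c'\big(k+\Delta_0^{2/3}\big)\le\Delta^*-\Delta_0\le c\big(k+\Delta_0^{2/3}\big).\]
In particular, $\Delta^*-\Delta_0$ is of exact order $(Nk)^{2/3}$ whenever $N\ge\sqrt k$.
\end{thm}

\subsection{Interpretation of the exponent}
A code that averages the noise over $d$ slots adds about $d$ to the age. It must also give up a fraction of order $1/\sqrt d$ of the capacity, which stretches all periods and adds about $\Delta_0/\sqrt d$. The two costs balance at $d=\Delta_0^{2/3}$. The difficulty is to prove the second cost. The usual converses require a whole block to be decoded, whereas here every block may contain many updates that are late or lost.

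\subsection{Upper Bound}
Put $\kappa=k+\Delta_0^{2/3}$ and $\delta=\kappa^{-1/2}$. Give $\mathcal U_i$ the nominal times $(\phi_i+q-1)p_i$, $q\ge1$, where the $\phi_i$ are independent and uniform on $[0,1)$. The phases are part of the random code.

Let $A(t)$ be the total size attached to nominal times up to $t$. By \eqref{eq:sqrt}, $A(t)-Ct$ is a sum of $N$ independent centered terms, each bounded by $Kk$. Conditioning on one phase, we get
\begin{equation}\label{eq:disc}
\E\big(A(t)-Ct\big)^2\le cNk^2\quad\text{when $t$ is the $q$th nominal time of a given stream.}
\end{equation}

List all nominal times in increasing order, and cut the list into consecutive groups of sizes $\kappa_j\in[\kappa,\kappa+Kk]$. Frame $j$ samples the streams of group $j$ and ends at
$t_j=\lceil(1+\delta)(\kappa_1+\dots+\kappa_j)/C\rceil$. A stream that appears twice in a group is sampled once.

Frames have at most $c\kappa$ slots, and $\E\xi_j\ge\delta\kappa_j-C-\gamma\ge\sqrt\kappa/2$. By Hoeffding's lemma, Lemma~\ref{lem:tree} applies with $\lambda=c'/\sqrt\kappa$ and a constant $\rho<1$. Given the phases, every sample therefore has $\E T_q\le c\kappa$.

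Write $s_q=(1+\delta)(\phi_i+q-1)p_i+e_q$. The errors $e_q$ are bounded uniformly in $q$, and \eqref{eq:disc} gives $\E e_q^2\le c(Nk^2+\kappa^2)$. Insert this in \eqref{eq:upper}, where the cross terms of the squares telescope. The average age of $\mathcal U_i$ is at most
\[\frac{(1+\delta)p_i}2+c\kappa+c\,\frac{Nk^2+\kappa^2}{p_i}\le\frac{(1+\delta)p_i}2+c\kappa .\]
Thus $\Delta^*\le(1+\delta)\Delta_0+c\kappa\le\Delta_0+c\kappa$.

\subsection{Lower Bound}
The next lemma takes the place of block decoding. It applies whenever the monitor extracts almost all the information in a block and its output depends little on the noise.

\begin{lemma}\label{lem:stable}
There are $\eta,c_1,\ell_1>0$, depending only on $W$, with the following property. Let $\ell\ge\ell_1$, let $X\in\cX^\ell$ have any law, and let $Y$ be the channel output. If some function $\Theta$ of $Y$ satisfies
\[H(\Theta|X)+I(X;Y|\Theta)\le\eta\ell,\]
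then $I(X;Y)\le\ell C-c_1\sqrt\ell$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:stable}.
\end{proof}

We measure the rate carried by late deliveries by
\[\sigma(\ell)=\frac1\tau\,\E\sum_i\sum_{j\le m_i}k_i\min\{1,T_{ij}/\ell\}.\]

\begin{proposition}\label{prop:rd}
There are constants $\eta_0,\ell_0>0$ such that, if an admissible code has $\sigma(\ell)\le\eta_0$ for an integer $\ell\in[\ell_0,\Delta_0]$, then $r\le C-c'/\sqrt\ell$.
\end{proposition}
\begin{proof}
Put $\eta_0=\eta/16$. We may assume $r\ge C-\eta_0$. Cut time into windows of length $\ell$. With a uniformly random offset, a delivery is generated and declared in different windows with probability at most $\min\{1,T_{ij}/\ell\}$. Fix an offset for which these deliveries have expected total size at most $\eta_0\tau$.

For each window, let $X$ and $Y$ be its inputs and outputs, and let $\Omega$ be all earlier outputs. Let $\Theta$ be the set of declarations that are made in the window and concern updates generated in it. These updates are independent of $\Omega$. Below, sums run over the windows.

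We have $I(X;Y|\Theta,\Omega)=I(X;Y|\Omega)-I(Z;\Theta|\Omega)$, because $\Theta$ depends on $Z$ only through $X$ once $\Omega$ is given. Lemma~\ref{lem:budget} therefore gives
\begin{equation}\label{eq:rest}
\sum I(X;Y|\Theta,\Omega)\le\tau\big(C-r+\eta_0+c/\Delta_0\big)\le\tau\big(2\eta_0+c/\Delta_0\big).
\end{equation}

We next bound $H(\Theta|X,\Omega)$. Call an update of the window \emph{exposed} if one of its values has probability at least $2/3$ given $(X,\Omega)$. An exposed update of $\mathcal U_i$ has conditional entropy at most $\ln2+k_i/3\le k_i/2$. The updates are independent and $H(X)\le\ell\ln|\cX|$. Hence the expected number of exposed updates is at most $2\ell\ln|\cX|/k$.

Call a declaration \emph{usual} if it gives an exposed update its likely value. Given $(X,\Omega)$, the updates are independent of $Y$. So every other declaration is wrong with conditional probability at least $1/3$, and there are at most $3\E F$ of these in expectation over all windows. Given $(X,\Omega)$, we can describe $\Theta$ by one bit per exposed update, $Kk+\ln(2N\ell)\le c\Delta_0$ nats per unusual declaration, and one closing bit. Therefore
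\begin{equation}\label{eq:noise}
\sum H(\Theta|X,\Omega)\le c\tau\Big(\frac1k+\frac1{\Delta_0}+\frac1\ell\Big).
\end{equation}

For large $k$ and $\ell_0$, the bounds \eqref{eq:rest} and \eqref{eq:noise} add up to at most $\eta\tau/4$. By Markov's inequality, the hypothesis of Lemma~\ref{lem:stable}, conditioned on the value of $\Omega$, fails in at most $\tau/(4\ell)$ full windows in expectation. It thus holds in at least $\tau/(2\ell)$ of them, and
\[I(Z;Y^\tau)=\sum I(X;Y|\Omega)\le\tau C-\frac{c_1\tau}{2\sqrt\ell}.\]
The claim follows from \eqref{eq:budget}, since $\ell\le\Delta_0$ and $\Delta_0$ is large.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:many}]
Distinguishing the cases $G\ge p_i/2$ and $G<p_i/2$, we see that
\[\min\{1,T/\ell\}\le\frac{2GT}{p_i\ell}+\frac{4(G-p_i)^2}{p_i^2}.\]
Since $k_i/p_i\le cw_i$ and $p_i\ge c'\Delta_0$, this gives
\begin{equation}\label{eq:sigma}
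\sigma(\ell)\le c\,\Phi\Big(\frac1\ell+\frac1{\Delta_0}\Big).
\end{equation}
Also, \eqref{eq:area} and \eqref{eq:budget} give $\Delta-\Delta_0\ge\Phi-c$.

Let $\ell=\lceil\max\{\ell_0,c\Phi\}\rceil$ with $c$ large. If $\ell>\Delta_0$, then $\Phi\ge c'\Delta_0$ and we are done. Otherwise $\sigma(\ell)\le\eta_0$, and Proposition~\ref{prop:rd} with \eqref{eq:area} yields
\[\Delta-\Delta_0\ge\frac{c'\Delta_0}{\sqrt{\Phi+1}}+\Phi-1\ge c'\Delta_0^{2/3}.\]

It remains to show $\Delta-\Delta_0\ge c'k$. This follows from the last bound if $N>k^2$, and from \eqref{eq:area} if $r\le C/2$. So assume $N\le k^2$ and $r>C/2$, and put $d=\lfloor k/(2\ln|\cY|)\rfloor$. Given the outputs that precede an update, at most $|\cY|^d$ values can be declared for it with system time below $d$. Such a declaration is thus made and right with probability at most $e^{-k/2}$. Deliveries with system time below $d$ therefore carry rate at most $NKke^{-k/2}+c/\Delta_0\le C/4$. Hence $\sigma(d)\ge C/4$, and \eqref{eq:sigma} gives $\Phi\ge c'k$.
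\end{proof}

\section{Few Streams of Long Updates}\label{sec:few}
In this section $k_i=k$ and $w_i=1/N$. We write
\[n=\frac kC,\qquad z=\sqrt{\ln\frac k{N^2}},\qquad b=z\sqrt{Vn},\]
so that $\Delta_0=Nn/2$ and every period $p_i$ equals $p=Nn$. The symbol $o(1)$ refers to $z\to\infty$ and is uniform in $N$ and $k$.

\begin{thm}\label{thm:few}
For every channel with $V>0$, as $k/N^2\to\infty$,
\[\Delta^*=\frac{Nk}{2C}+\frac kC+(1+o(1))\,\frac N2\sqrt{\frac{Vk}{C^3}\ln\frac k{N^2}} .\]
\end{thm}
The last term equals $(1+o(1))Nb/(2C)$. Each update must in effect be padded with $b$ nats of redundancy.

\subsection{Upper Bound}
Serve the streams in round robin, one update per frame, with frames of $\ell=\lceil(k+\gamma+b)/C\rceil$ slots. For $\lambda=b/(V\ell)$, a Taylor expansion gives
\[\ln\E e^{-\lambda\xi_j}\le-\lambda b+\lambda^2V\ell/2+c\lambda^3\ell=-z^2/2+o(1).\]
So Lemma~\ref{lem:tree} applies with $\rho=2N/\sqrt k$.

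Let $\nu$ be the number of slots of frame $j$ that the sum of $\iota(X_s,Y_s)$ needs to reach $k+\gamma$, with $\nu=\ell$ if it does not reach it. Wald's identity gives $\E\nu\le n+c\ln k$. If $j=1$ or the true path passed at the end of frame $j-1$, it passes again as soon as this level is reached. By Lemma~\ref{lem:tree}, the mean system time is at most
\[\E\nu+\frac{\ell\rho}{1-\rho}+\ell\sum_{q\ge0}\frac{\rho^{q+1}}{1-\rho}\le n+cN\sqrt k .\]
By \eqref{eq:upper}, $\Delta^*\le N\ell/2+n+cN\sqrt k=\Delta_0+n+(1+o(1))Nb/(2C)$.

\subsection{Lower Bound}
We need three lemmas. The first is the usual strong converse. The second says that deliveries cannot be much faster than $n$ slots. The third says that the redundancy of a reliably decoded message cannot be used to carry other data, as long as the other data is a small part of the block.

\begin{lemma}\label{lem:guess}
Fix a set of updates generated after slot $s$, of total size $\kappa$. Consider $\ell$ further channel uses whose inputs are functions of $Z$, and let $S$ be the sum of $\iota$ over them. Any guess of these updates computed from $Y^s$ and the $\ell$ outputs satisfies
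\[\Prob(\text{right},\ S\le\kappa-y)\le e^{-y}.\]
If $\kappa-\ell C\ge x>0$, then $\Prob(\text{right})\le e^{-x/2}+e^{-c'x^2/\ell}$.
\end{lemma}
\begin{proof}
If the $\ell$ outputs are replaced by independent samples of $Q$, the guess is right with probability at most $e^{-\kappa}$. The likelihood ratio between the two experiments is $e^S$, which proves the first claim. For the second, take $y=x/2$ and apply Hoeffding's inequality given $Z$, using $D_x\le C$.
\end{proof}

\begin{lemma}\label{lem:early}
An admissible code with $\Delta\le c\Delta_0$ satisfies
$\frac1{N\tau}\E\sum_i\sum_{j\le m_i+1}G_{ij}(n-T_{ij})^+\le c\sqrt{Nk}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:early}.
\end{proof}

\begin{lemma}\label{lem:reserve}
Let $L$ be large and $1/L\le\epsilon\le e^{-13}$. Let $(U,X)$ be any pair of finite random variables with $X\in\cX^L$, and let $Y$ be the channel output for $X$. Suppose that a list $\cL(Y)$ of at most $L^2$ values satisfies $\Prob(U\notin\cL(Y)\mid U,X)\le\epsilon$ almost surely. Then
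\[I(X;Y)\le LC-\sqrt{2VL\ln(1/\epsilon)}+c\sqrt L+c\sqrt{\ln(1/\epsilon)\,I(X;Y|U)} .\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:reserve}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:few}]
Fix $\theta\in(0,1/50)$ and put
\[h=\lfloor\theta n\rfloor,\qquad L=\lfloor n\rfloor-5h,\qquad \beta=\frac{Nz}{\sqrt k}=ze^{-z^2/2}.\]
Constants $c_\theta$ and the terms $o(1)$ may depend on $\theta$, but $c$ does not. We may assume that $\Delta\le\Delta_0+n+Nb/(2C)$.

\emph{Step 1: reduction to a bound on information.} Let
\[\Psi=\frac1{N\tau}\E\sum_i\sum_{j\le m_i+1}\Big[G_{ij}(T_{ij}-n)^++\frac{(G_{ij}-p)^2}2\Big].\]
Since $\sum_jG_{ij}=\tau$, Lemmas~\ref{lem:area} and~\ref{lem:early} give
\begin{equation}\label{eq:red}
\Delta-\Delta_0-n\ge\frac{Nn}{2C}(C-r)+\Psi-c\sqrt{Nk}.
\end{equation}
With \eqref{eq:budget}, this implies $\Psi\le cn\beta$ and $r\ge C-c\beta$. We will prove that
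\begin{equation}\label{eq:goal}
I(Z;Y^\tau)\le\tau C-\big(1-c\sqrt\theta-o(1)\big)\frac{\tau b}n .
\end{equation}
The theorem then follows from \eqref{eq:budget} and \eqref{eq:red} by letting $\theta\to0$, because $\sqrt{Nk}=o(Nb)$.

\emph{Step 2: deliveries follow one another back to back.} Distinguishing the cases $G\ge p/2$ and $G<p/2$ gives
$\min\{(T-n)^+,h\}\le\frac8p\big[G(T-n)^++(G-p)^2/2\big]$. Summing over all deliveries,
\begin{equation}\label{eq:late}
\E\sum\min\{(T_{ij}-n)^+,h\}\le8\tau\Psi/n\le c\beta\tau .
\end{equation}
Call a delivery \emph{prompt} if it is right and its system time is at most $n+h$. Let $x=c\sqrt{k\ln k}$ with $c$ large, and note that $x\le h$ for large $k$. Two right declarations \emph{collide} if the later declaration slot minus the earlier generation slot is at most $2n-x$. By Lemma~\ref{lem:guess} and a union bound, the expected number of collisions is at most $\tau k^{-5}$. Call a delivery \emph{clean} if it is prompt and takes part in no collision.

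There are $\tau r/k\ge(1-c\beta)\tau/n$ deliveries in expectation. By \eqref{eq:late} and admissibility, at most $c_\theta\beta\tau/n$ of them are not clean. Order the clean deliveries of all streams by generation slot, $g_1\le\dots\le g_m$, and let $T_j$ be their system times. Since consecutive ones do not collide and $T_j<2n-x$,
\begin{equation}\label{eq:gap}
g_{j+1}-g_j>n-(T_{j+1}-n)^+-x\ge n-2h .
\end{equation}
It follows that
\[\sum_{j<m}(g_{j+1}-g_j-n)^+\le\tau-n(m-1)+\sum_j(T_j-n)^++xm .\]
We have $N^2z^2\ge z^2+2\ln N=\ln k$, so $x\le cn\beta$. Also $m\le2\tau/n$ by \eqref{eq:gap}. The right side above therefore has mean at most $c_\theta\beta\tau$. Thus at most $c_\theta\beta\tau/n$ of the gaps $g_{j+1}-g_j$ exceed $n+h$, in expectation.

\emph{Step 3: choosing windows from the past.} Let $a$ range over the positive multiples of $h$ with $a+L\le\tau$. Say that $a$ is \emph{marked} if some prompt delivery was generated in $(a-n-8h,\,a-n-7h]$. Say that $a$ is a \emph{candidate} if it is marked and nothing in $(a-L,a)$ is marked. Both properties are determined by $(Z,Y^a)$. The windows $(a,a+L]$ of distinct candidates are disjoint.

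If $a$ and some $a'\in(a-L,a)$ are both marked, the two deliveries that mark them are generated less than $n-4h$ slots apart, so they collide. Hence every point marked by a clean delivery is a candidate. By \eqref{eq:gap}, distinct clean deliveries mark distinct points. So there are at least $(1-o(1))\tau/n$ candidates in expectation.

Let $\Gamma_a$ be the set of updates generated in $(a-10h,a]$ that are rightly declared by slot $a+L$. Suppose that the clean delivery $j$ marks $a$ and that $g_{j+1}-g_j\le n+h$. By \eqref{eq:gap}, $g_{j+1}\in(a-10h,a-6h]$. That update is declared by slot $a+L$, so $\Gamma_a\ne\emptyset$. By Step 2, the expected number of candidates with $\Gamma_a=\emptyset$ is therefore at most $c_\theta\beta\tau/n$.

\emph{Step 4: each window serves one predetermined update.} Keep $(Z,Y^a)$ fixed. Resample the outputs in the first half of the window, and let $\Gamma_a'$ be the resulting set. Then resample the second half as well, and let $\Gamma''_a$ be the resulting set. Given $(Z,Y^a)$, the three sets have the same law, and $\Gamma_a$ and $\Gamma_a''$ are independent.

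Let $B_a$ be the event that $\Gamma_a\cup\Gamma_a'$ or $\Gamma_a'\cup\Gamma_a''$ has at least two elements. Each union is obtained from at most $10h+L+\lceil L/2\rceil\le1.6n$ channel uses after slot $a-10h$. Lemma~\ref{lem:guess} with $\kappa=2k$ and a union bound give $\Prob(B_a)\le e^{-c'k}$.

Put $\epsilon=z\beta$. Let $E_a$ be the event that $a$ is a candidate and
\[\Prob(\Gamma_a=\emptyset\mid Z,Y^a)\le\epsilon,\qquad \Prob(B_a\mid Z,Y^a)\le\epsilon .\]
This event is determined by $(Z,Y^a)$. Markov's inequality and Step 3 give
\begin{equation}\label{eq:many}
\sum_a\Prob(E_a)\ge(1-o(1))\,\tau/n .
\end{equation}
On $E_a$, the sets $\Gamma_a$ and $\Gamma_a''$ are the same singleton with conditional probability at least $1-4\epsilon$. They are conditionally i.i.d., so some update, determined by $(Z,Y^a)$, lies in $\Gamma_a$ with conditional probability at least $1-4\epsilon$. Let $U$ consist of the name and the value of that update. Let $\cL$ be the list of declarations made by slot $a+L$ on updates generated in $(a-10h,a]$. It has at most $10hN\le L^2$ entries.

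\emph{Step 5: the loss in one window.} Let $X$ and $Y$ be the inputs and outputs of the window, and put $I_a=I(X;Y|Y^a,E_a)$. Assume $\Prob(E_a)\ge e^{-h}$. Any function of $Y^a$ names an update generated after $a-10h$ together with its right value with probability at most $|\cY|^{10h}e^{-k}$. Applying this to the best guess of $U$ and using Jensen's inequality, we get
\[H(U|Y^a,E_a)\ge k-10h\ln|\cY|-h .\]
Fano's inequality for lists gives
\[H(U|Y^{a+L},E_a)\le\ln2+2\ln L+4\epsilon(k+2\ln L)\le h .\]
Since $I_a\le LC\le k$, it follows that $I(X;Y|U,Y^a,E_a)\le ch$.

Now apply Lemma~\ref{lem:reserve}, with error $4\epsilon$, conditionally on $E_a$ and on each value of $Y^a$. Average the result using the concavity of the square root. As $2\ln\frac1{4\epsilon}=(1-o(1))z^2$, we obtain
\begin{equation}\label{eq:one}
I_a\le LC-\big(1-c\sqrt\theta-o(1)\big)b .
\end{equation}

\emph{Step 6: adding the losses.} Let $Q_a(\cdot|y^a)$ be the law of the outputs of the window given $E_a$ and $Y^a=y^a$, chosen arbitrarily where it is undefined. For a family $\mathcal A$ of disjoint windows, let $Q_{\mathcal A}$ be the law on $\cY^\tau$ that generates the windows in $\mathcal A$ from the $Q_a$ and all other outputs from $Q$. There are at most $2^{\tau/h}$ families. Use their uniform mixture as a reference law, and keep only the term of the actual family $\mathcal A=\{a:E_a\text{ occurs}\}$. This gives
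\[I(Z;Y^\tau)\le\frac\tau h\ln2+\E\ln\frac{\prod_tW(Y_t|X_t)}{Q_{\mathcal A}(Y^\tau)} .\]
The window at $a$ contributes $\Prob(E_a)I_a$ to the expectation. Whether slot $t$ lies outside all windows is determined by $(Z,Y^{t-1})$, so each such slot contributes at most $C$. Hence
\[I(Z;Y^\tau)\le\tau C+\frac\tau h\ln2-\sum_a\Prob(E_a)(LC-I_a).\]
All terms of the sum are nonnegative, and those with $\Prob(E_a)<e^{-h}$ have total probability $o(\tau/n)$. So \eqref{eq:many} and \eqref{eq:one} give \eqref{eq:goal}.
\end{proof}

\section{Discussion on Sharing the Channel}\label{sec:disc}

\subsection{Relative to packet-by-packet transmission}
\begin{corollary}
If every delivery of an admissible code has system time at most $d$, where $1\le d\le c'\Delta_0$, then $\Delta\ge\Delta_0(1+c'/\sqrt d)-1$.
\end{corollary}
\begin{proof}
We have $\sigma(\ell)\le2Cd/\ell$. Apply Proposition~\ref{prop:rd} with $\ell$ of order $d$, and then \eqref{eq:area}.
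\end{proof}
A scheme that sends each update in one packet of $O(k)$ slots thus loses a factor $1+c'/\sqrt k$, whatever its scheduling policy and however many streams there are. By Theorem~\ref{thm:many}, the optimal code has $\Delta^*/\Delta_0\to1$ as $N\to\infty$.

\subsection{Relative to a lone stream}
For $N=k^\alpha$ with $\alpha<1/2$, Theorem~\ref{thm:few} shows that the optimal redundancy per update is asymptotically $\sqrt{1-2\alpha}$ times that of a lone stream. Under separate coding, an update that is not decoded costs its stream a whole round. Under the shared code it usually costs one frame, so failures may be about $N$ times more frequent. This is a coding counterpart of the observation in \cite{NNT} that the best treatment of a stream changes when other streams are present. The two theorems meet at $N=\sqrt k$, where both give an excess of order $k$ over $\Delta_0$.

\subsection{Scope of the results}
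Both lower bounds remain valid when updates exist only in some slots, for example at Poisson times as in \cite{NNT}, since the arrival times can be made part of the private variable of the sender. The upper bounds use the availability of a fresh update in every slot. We have not determined the constant in Theorem~\ref{thm:many}. We also do not treat unbounded ratios of priorities, or updates smaller than $k_0$.

\section{Conclusion}
We have studied how several streams of updates should share a noisy channel without feedback when every causal code is allowed. The optimal age exceeds the square-root bound by an amount of exact order $k+(Nk)^{2/3}$. For $N=o(\sqrt k)$ identical streams, we have found the second-order term together with its constant. In both regimes the limit is reached by a code in which the streams protect one another.

\section{Appendix}
We write $Y_{-t}$ for $Y$ with its $t$th coordinate removed. We use the Efron--Stein inequality \cite[Thm.~3.1]{BLM} in the following form: if $\varphi$ is a function of independent variables $Y_1,\dots,Y_\ell$ and each $\varphi_t$ is a function of $Y_{-t}$, then $\Var\varphi\le\sum_t\E(\varphi-\varphi_t)^2$.

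\subsection{Proof of Lemma~\ref{lem:stable}}\label{app:stable}
We first show that most input symbols can be recovered from $Y$. Let $X'$ be a second sample from the posterior of $X$ given $Y$, conditionally independent of $X$. Then
\[I(X';Y|X)\le H(\Theta|X)+I(X';X,Y|\Theta)=H(\Theta|X)+I(X;Y|\Theta)\le\eta\ell .\]
The outputs are independent given $X$. Hence the numbers $J_t=I(X'_t;Y_t|X_t)$ satisfy $\sum_tJ_t\le I(X';Y|X)\le\eta\ell$.

Let $\mu_t$ be the law of $(X_t,X'_t,Y_t)$. By Pinsker's inequality, $\mu_t(x,x',y)$ is within $\sqrt{2J_t}$ of $\mu_t(x,x')W(y|x)$ in $\ell^1$ distance. Since $\mu_t$ is symmetric in $x$ and $x'$, it is also within $\sqrt{2J_t}$ of $\mu_t(x,x')W(y|x')$. The rows of $W$ are distinct, so $\Prob(X_t\ne X_t')\le c\sqrt{J_t}$.

We next show that $\varphi=-\ln P(X|Y)$ fluctuates little. We have
\[\varphi=-\ln P(X_t|Y)-\ln P(X|X_t,Y),\]
and the last term does not depend on $Y_t$. The Efron--Stein inequality, applied given $X$, yields $\E\Var(\varphi|X)\le\sum_t\E\ln^2P(X_t|Y)$. Now $q\ln^2q\le c\sqrt{q(1-q)}$ on $[0,1]$, and
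\[\E\sum_xP(X_t=x|Y)\big(1-P(X_t=x|Y)\big)=\Prob(X_t\ne X'_t).\]
By Jensen's inequality,
\begin{equation}\label{eq:small}
\E\Var(\varphi|X)\le c\sum_tJ_t^{1/4}\le c\,\eta^{1/4}\ell .
\end{equation}

The noise itself fluctuates more. Let $S=\sum_t\iota(X_t,Y_t)$ and $\bar S=S-\E(S|X)$, and let $\bar P$ be the average of the laws of the $X_t$. We may assume $I(X;Y)\ge\ell C-\sqrt\ell$. Then $I(\bar P,W)\ge C-\ell^{-1/2}$, so $v(\bar P)\ge V/2$ for large $\ell$, by compactness. Thus $\E\bar S^2\ge V\ell/2$, while $\E\bar S^4\le c\ell^2$. H\"older's inequality gives
\begin{equation}\label{eq:large}
\E|\bar S|\ge(\E\bar S^2)^{3/2}(\E\bar S^4)^{-1/2}\ge c'\sqrt\ell .
\end{equation}

Finally, let $\Lambda=\ln\big(P(Y)/\prod_tQ(Y_t)\big)$. Bayes' rule gives $\Lambda=S+\varphi+\ln P(X)$. For small $\eta$, \eqref{eq:small} and \eqref{eq:large} imply
\[2\,\E|\Lambda|\ge\E\big|\Lambda-\E(\Lambda|X)\big|\ge c'\sqrt\ell .\]
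Since $\E e^{-\Lambda}\le1$, the negative part of $\Lambda$ has mean at most $1$. So $\E\Lambda\ge c'\sqrt\ell$ for large $\ell$, and $I(X;Y)=\E S-\E\Lambda\le\ell C-c'\sqrt\ell$. \qed

\subsection{Proof of Lemma~\ref{lem:early}}\label{app:early}
Cut time into blocks of $\lceil n\rceil$ slots. Let $\zeta_q\le n$ be the largest value of $(n-T_{ij})^+$ among the deliveries generated in block $q$, or $0$ if there is none. Let $M_q$ be the largest absolute value of the partial sums of $\iota(X_t,Y_t)-D_{X_t}$ over the $2\lceil n\rceil$ slots that start with block $q$. Doob's inequality gives $\E M_q^2\le ck$.

Apply Lemma~\ref{lem:guess} with $y=6\ln k$ to every update of the block and every system time $T\le n$. Outside an event of probability $k^{-3}$, each right declaration of this kind satisfies
\[k-6\ln k\le C(T+1)+2M_q .\]
If, moreover, no update of the block is wrongly declared, then $\zeta_q\le c(\ln k+M_q)$. Therefore
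\[\E\sum_q\zeta_q^2\le\frac{c\tau}n\,(k+n^2k^{-3})+n^2\E F\le c\tau,\qquad
\E\sum_q\zeta_q\le\frac{c\tau}{\sqrt n},\]
where the second bound follows from the first by the Cauchy--Schwarz inequality.

Fix a stream. The gaps of its deliveries generated in one block add up to at most $\lceil n\rceil$ plus the first of these gaps. Hence
\[\sum_{j\le m_i+1}G_{ij}(n-T_{ij})^+\le\lceil n\rceil\sum_q\zeta_q+\Big(\sum_jG_{ij}^2\Big)^{1/2}\Big[\Big(\sum_q\zeta_q^2\Big)^{1/2}+n\Big],\]
where the last $n$ accounts for $j=m_i+1$. By \eqref{eq:count}, $\frac1N\E\sum_{i,j}G_{ij}^2\le cNk\tau$. Averaging over the streams and applying the Cauchy--Schwarz inequality once more bounds the mean of the left side by $c\tau\sqrt{Nk}$. \qed

\subsection{Proof of Lemma~\ref{lem:reserve}}\label{app:reserve}
Conditioning on the type of $X$ preserves the hypothesis. It lowers $I(X;Y)$ by at most $|\cX|\ln(L+1)$ and does not raise $I(X;Y|U)$ on average. By the concavity of the square root, we may therefore assume that $X$ has a fixed type $P$. Put
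\[\omega=\sqrt{2\ln(1/\epsilon)}-4\ge1,\qquad s=\frac\omega{\sqrt{L\max\{v(P),V\}}},\qquad
W_s(y|x)\propto W(y|x)\,e^{-s\iota(x,y)},\]
where $W_s$ has the same support as $W$. A subscript $s$ means that $X$ is sent over $W_s$. Note that $Ls^3\to0$ as $L\to\infty$. Taylor expansion gives
\[D(W_s(\cdot|x)\|Q)=D_x-sv_x+O(s^2).\]
It also shows that, under $W_s(\cdot|x)$, the ratio $\ln(W_s/W)$ has mean $s^2v_x/2+O(s^3)$ and variance $s^2v_x+O(s^3)$.

\emph{(a) The tilted channel carries less information.} Let $e_1=\|PW-Q\|_1$, $e_2=\sum_xP(x)(C-D_x)$ and $\bar e=e_1+e_2$. The distance from a point to a fixed nonempty polyhedron is at most a constant times the largest violation of its defining inequalities \cite{Hoffman}. So $P$ is within $c\bar e$ of a capacity-achieving law, and $v(P)\ge V-c\bar e$. It follows that $sv(P)\ge\omega(\sqrt V-c\bar e)/\sqrt L$.

By Pinsker's inequality, $D(PW_s\|Q)\ge e_1^2/4-cs^2$. Hence
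\[I(P,W_s)=\sum_xP(x)D(W_s(\cdot|x)\|Q)-D(PW_s\|Q)\le C-c'\bar e^2-sv(P)+cs^2 .\]
Use $I_s(X;Y)\le LI(P,W_s)$ and maximize over $\bar e$. This gives
\begin{equation}\label{eq:a}
I_s(X;Y)\le LC-\omega\sqrt{VL}+c\omega^2 .
\end{equation}

\emph{(b) The list still succeeds with probability $1/2$.} Given $(U,X)$, the log-likelihood ratio of the two channels has, under $W_s$, mean at most $\omega^2/2+o(1)$ and variance at most $\omega^2+o(1)$. By Chebyshev's inequality it exceeds $\omega^2/2+3\omega$ with probability at most $1/4$. Since $\epsilon=e^{-(\omega+4)^2/2}$,
\[\Prob_s(U\notin\cL(Y)\mid U,X)\le\tfrac14+\epsilon\,e^{\omega^2/2+3\omega}\le\tfrac12 .\]

\emph{(c) Little uncertainty about $U$ remains.} Let $\varphi=-\ln P_s(U|Y)$ and $\varphi_t=-\ln P_s(U|Y_{-t})$. Then
\[\varphi-\varphi_t=\ln P_s(Y_t|Y_{-t})-\ln P_s(Y_t|Y_{-t},U).\]
Each logarithm has second moment at most $|\cY|$, because $q\ln^2q\le1$ on $[0,1]$. Let $\mu$ and $\varsigma^2$ be the mean and variance of $\varphi$ given $(U,X)$. The Efron--Stein inequality gives $\E_s\varsigma^2\le cL$.

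By (b), the mean of $\varphi$ given $(U,X)$ and $U\in\cL(Y)$ is at least $\mu-\sqrt2\,\varsigma$. Two uses of Jensen's inequality give
\[L^2\ge\E_s\big(e^\varphi\,\mathbf 1\{U\in\cL(Y)\}\big)\ge\tfrac12\,\E_se^{\mu-\sqrt2\varsigma}\ge\tfrac12\,e^{H_s(U|Y)-c\sqrt L}.\]
Therefore
\begin{equation}\label{eq:c}
H_s(U|Y)\le c\sqrt L .
\end{equation}

\emph{(d) The other data is hardly affected by the tilt.} For $\alpha\in[0,s]$ let $f(\alpha)=I_\alpha(X;Y|U)$, and let $\psi=\partial_\alpha\ln W_\alpha$. The function $\psi$ is bounded and has mean zero given the input. Thus $\psi(X_t,Y_t)$ is uncorrelated with every function of $(U,X,Y_{-t})$, and differentiation gives
\[f'(\alpha)=\sum_t\E_\alpha\big(\psi(X_t,Y_t)\,\chi_t\big),\qquad
\chi_t=\ln\frac{W_\alpha(Y_t|X_t)}{P_\alpha(Y_t|Y_{-t},U)} .\]
The variable $\chi_t$ is a log-likelihood ratio with mean $R_t=H_\alpha(Y_t|Y_{-t},U)-H_\alpha(Y_t|X_t)\le\ln|\cY|$. The mean of its negative part is at most the corresponding total variation distance. Pinsker's inequality then gives $\E_\alpha|\chi_t|\le R_t+\sqrt{2R_t}\le c\sqrt{R_t}$.

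Conditioning reduces entropy, so $\sum_tR_t\le f(\alpha)$. Hence $|f'|\le c\sqrt{Lf}$, which means that $\sqrt f$ is $c\sqrt L$-Lipschitz. Consequently
\begin{equation}\label{eq:d}
f(0)-f(s)\le cs\sqrt{Lf(0)}\le c\,\omega\sqrt{f(0)} .
\end{equation}

To conclude, note that $I(X;Y)\le H(U)+f(0)$ and $I_s(X;Y)=H(U)-H_s(U|Y)+f(s)$. Therefore
\[I(X;Y)\le I_s(X;Y)+H_s(U|Y)+f(0)-f(s),\]
and the lemma follows from \eqref{eq:a}, \eqref{eq:c} and \eqref{eq:d}. \qed

\end{document}
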